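# Noether symmetries of all orders in scalar-tensor Gauss–Bonnet cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Noether charges of any degree in the velocities for spatially flat cosmology in $F(\mathcal G,\phi)$ gravity. The coupling function, nonlinear in the Gauss–Bonnet term $\mathcal G$, the kinetic function and the potential are arbitrary analytic functions. Point symmetries select five families, each containing a free function. For all but countably many values of the kinetic coupling, every polynomial charge is a polynomial in the point charges, with one exception: the model $f_0\mathcal G^{1/5}+V_0$ has a hidden symmetry. Exactly three models are then Liouville integrable by polynomial charges, and we give their general solutions.

**Keywords:** Noether symmetries; Gauss–Bonnet gravity; integrability; exact solutions.

## I. INTRODUCTION

The Gauss–Bonnet invariant is topological in four dimensions, but it becomes dynamical when it enters the action nonlinearly or couples to a scalar field. The resulting theories contain free functions, and their cosmological equations are rarely solvable. The Noether Symmetry Approach [1] addresses both difficulties by keeping the models whose reduced Lagrangian has a conserved quantity.

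The approach has been applied to functions of the scalar curvature and $\mathcal G$ [2, 3], to pure $f(\mathcal G)$ gravity, where it selects powers of $\mathcal G$ [4, 5], to Horndeski theory [6, 7], and to scalar couplings added to the Einstein term [8]. Exact solutions for $\mathcal G\ln\mathcal G$ were found in [9]. The closest work is that of Bajardi, Capozziello, Di Salvo and Spinnato [10], who consider

$$S=\int d^4x\sqrt{-g}\,\big[F(\mathcal G,\phi)+\omega(\phi)\,\partial_\mu\phi\,\partial^\mu\phi+V(\phi)\big].\tag{1}$$

They list eighteen models with a point symmetry. For four of them they obtain exponential solutions under algebraic conditions on the constants.

These classifications concern point transformations. In scalar-field and $f(R)$ cosmology, charges quadratic in the momenta are known to select further integrable models [11, 12]. It is therefore natural to ask which models of the form (1) have a charge of any degree.

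Here we answer this question for generic strength of the kinetic term. We work on the constraint surface, as is done for conditional symmetries [13], and combine Poincaré's expansion in a coupling [14] with the direct search for polynomial invariants [15]. The new ingredient is a bound on the degrees of a charge, which comes from the singularity of the equations at $\dot a=0$.

In Sec. II we find all point symmetries, state the main result and prove the bound. Sec. III contains the classification. The integrable models are solved in Sec. IV, and Sec. V collects the conclusions.

## II. NOETHER SYMMETRIES OF ANY ORDER

### A. The reduced Hamiltonian

Let $ds^2=dt^2-a^2d\mathbf x^2$ and $H=\dot a/a$, so that $\mathcal G=24\dot a^2\ddot a/a^3$. We assume $F_{\mathcal{GG}}\neq0$ and $\omega\ne0$, and redefine $\phi$ so that $\omega=\omega_0$ is constant. The Legendre transformation

$$\chi=24F_{\mathcal G},\qquad W(\chi,\phi)=\mathcal GF_{\mathcal G}-F-V\tag{2}$$

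gives $W_\chi=\mathcal G/24$ and $W_{\chi\chi}\ne0$. Functions are analytic on a connected domain, and local arguments are made at generic points. We identify models that differ by a shift of $\phi$ or by a constant multiple of $\mathcal G$.

Multiplied by $-3$, the point-like Lagrangian of [10] is

$$\mathcal L=\dot a^3\dot\chi-3a^3(\omega_0\dot\phi^2-W),\tag{3}$$

with energy condition $H^3\dot\chi=\omega_0\dot\phi^2+W$. The momenta of $\chi$ and $\phi$ are $\pi=\dot a^3$ and $p=-6\omega_0a^3\dot\phi$. We solve the energy condition for $p_a$ and use $\sigma=1/(24\omega_0a^2)$ as time. The Hamiltonian, defined by $\mathcal H\,d\sigma=-p_a\,da$, is

$$\mathcal H=K+\kappa\sigma^{-3}U,\qquad K=\zeta p^2,\quad U=\zeta W,\quad \zeta=\pi^{-1/3},\quad \kappa=\frac1{384\,\omega_0^2}.\tag{4}$$

We write $y_1=\sigma K$, $y_2=\kappa\sigma^{-2}U$ and $y=y_1+y_2=ap_a/2$. Along solutions, $dy/d\ln\sigma=y_1-2y_2$.

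A *polynomial charge* is a finite sum of terms $c(\chi,\phi)\,a^\lambda\dot a^{\,i}\dot\phi^{\,l}$, with $\lambda$ real, $i$ an integer and $l$ a nonnegative integer, that is constant on every solution. The field equations express all higher derivatives of $a,\mathcal G,\phi$ in this form. The definition thus covers generalized Noether charges polynomial in derivatives of any order.

### B. Point symmetries

Let $X=\xi\partial_t+\eta\partial_a+\beta\partial_\chi+\gamma\partial_\phi$, with components and gauge function $\mathcal F$ depending on $t,a,\chi,\phi$. The Noether identity reads

$$3\dot a^2\dot\chi\dot\eta+\dot a^3\dot\beta-3\dot a^3\dot\chi\dot\xi-3\omega_0a^3\Big(\frac{3\eta}{a}\dot\phi^2+2\dot\phi\dot\gamma-\dot\phi^2\dot\xi\Big)+3X(a^3W)+3a^3W\dot\xi=\dot{\mathcal F}.$$

The terms of degree five in the velocities give $\xi=\xi(t)$. Degrees four and three give $\eta=\eta(a)$, $\beta=\beta(\chi)$ and $3\eta_a+\beta_\chi=3\dot\xi$. Degree two gives $\gamma=\gamma(t,\phi)$ and $3\eta/a+2\gamma_\phi=\dot\xi$. Degree one gives $\gamma_t=0$ and $\mathcal F=\mathcal F(t)$. Hence

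$$\beta=\beta_1\chi+\beta_0,\qquad\gamma=\gamma_1\phi+\gamma_0,\qquad\eta=(\beta_1/6-\gamma_1)a,\qquad\dot\xi=\beta_1/2-\gamma_1 .$$

With $Y=\beta\partial_\chi+\gamma\partial_\phi$, the remaining condition and the charge are

$$YW=(4\gamma_1-\beta_1)W,\qquad Q=\beta\pi+\gamma p+(\beta_1/3-2\gamma_1)\,y.\tag{5}$$

Since $W_\chi\neq0$, the field $Y=\partial_\chi$ is excluded. Integrating (5) for the other normal forms gives five families, with $f$ an arbitrary function and $c,h$ constants.

| $Y$ | $F+V$ |
|---|---|
| $\partial_\phi+h\partial_\chi$ | $\frac h{24}\phi\,\mathcal G+f(\mathcal G)$ |
| $\phi\partial_\phi+c\chi\partial_\chi$ | $\phi^{4-c}f(\phi^{2c-4}\mathcal G)$ |
| $\phi\partial_\phi+h\partial_\chi$ | $\frac h{24}\mathcal G\ln\phi+\phi^4f(\phi^{-4}\mathcal G)$ |
| $\partial_\phi+c\chi\partial_\chi$ | $e^{-c\phi}f(e^{2c\phi}\mathcal G)$ |
| $\chi\partial_\chi$ | $f(\phi)\sqrt{\mathcal G}$ |

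Suppose that the Lie algebra of solutions $Y$ has dimension at least two. If it contains no translation, it is abelian and spanned by $\chi\partial_\chi$ and $\phi\partial_\phi$, so $W\propto\phi^4/\chi$. Otherwise its only translation is $\partial_\phi+h\partial_\chi$. For $h\ne0$, closure requires $\beta_1=\gamma_1$, so $W\propto(\chi-h\phi)^3$. For $h=0$, Eq. (5) makes $W$ a power or an exponential of $\chi$. The dimension is two in each case, and the models are

$$f_0\phi^2\sqrt{\mathcal G},\qquad \tfrac h{24}\phi\,\mathcal G+f_0\mathcal G^{3/2},\qquad f_0\mathcal G^k,\qquad f_0\mathcal G\ln\mathcal G.\tag{6}$$

The two generators commute only for $f_0\phi^2\sqrt{\mathcal G}$ and $f_0\sqrt{\mathcal G}$.

### C. A hidden symmetry and the main result

Let $F+V=f_0\mathcal G^{1/5}+V_0$. Then $W=W_0+g\chi^{-1/4}$, with constants $g$ and $W_0=-V_0$. Hamilton's equations give $d(\chi\pi^{4/3})/d\sigma=-\frac13(p^2+\kappa W_0\sigma^{-3})$, and $p$ is constant. Therefore

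$$J=\chi\pi^{4/3}+\tfrac13\sigma p^2-\tfrac16\kappa W_0\sigma^{-2}=a^4\Big(24F_{\mathcal G}H^4+\tfrac12\omega_0\dot\phi^2+\tfrac14V_0\Big)\tag{7}$$

is conserved. It is independent of the point charges. We call the charges $Q$, together with $J$ in this model, the *basic charges*.

**Theorem.** *Fix $F$ and $V$. For every $\omega_0$ outside a countable set, each polynomial charge is a polynomial in the basic charges. The exceptional set is empty if some field $Y=(\beta_1\chi+\beta_0)\partial_\chi+(\gamma_1\phi+\gamma_0)\partial_\phi$ satisfies $YW=\lambda W$ with a constant $\lambda\ne4\gamma_1-\beta_1$.*

The second statement follows from the first. Lift the flow of $Y$ canonically and rescale $\sigma$ so that $\sigma K$ is invariant. This changes $\kappa$ continuously and maps charges to charges, so any $\kappa$ can be moved off the countable set.

In particular, there are no exceptional values for $F=f(\phi)\mathcal G^k$ and $V=0$, with arbitrary $f$ and $k\neq0,\frac12,1$. The same holds for $k=\frac12$ when $f$ is an exponential or a power other than $\phi^2$.

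### D. Expansion in the coupling

The rescaling $a\to\mu a$ preserves the field equations. We may therefore assume that a charge scales as $I\to\mu^{3\nu}I$, and we call $\nu$ its weight. Complex coefficients are allowed. Put

$$\hat K=\{\cdot,K\}=-\tfrac13\zeta^4p\,(p\,\partial_\chi-6\pi\partial_\phi),\qquad \hat U=\{\cdot,U\}=-\tfrac13\zeta^4W\partial_\chi-\zeta W_\chi\partial_\pi-\zeta W_\phi\partial_p .$$

For $I=\sum\sigma^sI_s$, conservation means

$$\hat KI_s=-(s+1)I_{s+1}-\kappa\hat UI_{s+3}.\tag{8}$$

Exponents $s$ in different classes modulo 1 decouple. Both operators raise the power of $\zeta$, so in each class the lowest power of $\zeta$ comes with $s=0$. Hence $s$ and $3\nu$ are integers.

For $\Phi=\sum_{l=0}^Mc_l\,p^l\pi^{\mu-l}$, the equation $\hat K\Phi=0$ reads $6\partial_\phi c_l=\partial_\chi c_{l-1}$ for $0\le l\le M+1$. It implies $\partial_\phi^{l+1}c_l=\partial_\chi^{M-l+1}c_l=0$. The kernel is thus finite dimensional, with polynomial coefficients. Applying this to high derivatives of $\Phi$ shows that $\Phi$ has polynomial coefficients whenever $\hat K\Phi$ does.

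Now fix $\nu$ and a bound $M$ on $|s|$ and on the degree in $p$. Choose a linear right inverse of $\hat K$ on its image, extend it linearly, and solve (8) downwards in $s$. The result is polynomial in $\kappa$ and linear in finitely many constants. The remaining conditions form a finite linear system for these constants, with coefficients polynomial in $\kappa$.

Outside the finite set where the rank of this system drops, every charge is therefore the value of a *family*: a charge polynomial in $\kappa$ and conserved for all $\kappa$. The union of these finite sets over $(\nu,M)$ is countable.

Write a family as $I=\sum\kappa^j\sigma^{i-2j}I_{ij}$, with $j\ge0$. Then

$$(i-2j)I_{ij}+\hat KI_{i-1,j}+\hat UI_{i,j-1}=0.\tag{9}$$

A term with least $i$, and then least $j$, has $i=2j$. So $i\ge0$ throughout. Likewise, the *leading term* $R=I_{00}$ vanishes only if $\kappa$ divides $I$.

It suffices to prove that every leading term is that of a polynomial in the basic charges. Indeed, for large $M$ the families form a finitely generated $\mathbb C[\kappa]$-module $\mathcal M$, and those polynomials span a submodule $\mathcal M'$. We then have $\mathcal M=\mathcal M'+\kappa\mathcal M$. By Nakayama's lemma, a nonzero polynomial in $\kappa$ maps $\mathcal M$ into $\mathcal M'$. We add its zeros to the exceptional set.

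Write

$$R=r(\chi,\phi)\,p^n\pi^m+\text{lower powers of }p,\qquad m=\nu-n.\tag{10}$$

By induction on $n$, we need only match this top term. We shall use three consequences of (9).

**(i)** The coefficients $I_{i0}\propto\hat K^iR$ and $I_{0j}\propto\hat U^jR$ eventually vanish. So $R$ is polynomial in $\chi$ and $\phi$. In the canonical variables

$$T=\int W^3d\chi,\qquad\phi,\qquad p_T=\pi/W^3,\qquad \tilde p=p-T_\phi\,p_T,$$

one has $U=p_T^{-1/3}$. So $R$ is also polynomial in $T$.

**(ii)** At $(i,j)=(2,1)$, Eq. (9) becomes $[\hat K,[\hat K,\hat U]]R=0$. That is,

$$\{R,N\}=0,\qquad N=9\hat K^2U=p^2\pi^{-3}(p\,\partial_\chi-6\pi\partial_\phi)^2W.\tag{11}$$

The highest power of $p$ shows that

$$r^3\,W_{\chi\chi}^{\,m}\ \text{ is independent of }\chi.\tag{12}$$

**(iii)** Let $I^{(i)}=\sum_j\kappa^j\sigma^{i-2j}I_{ij}$. Along the orbits of the Hamiltonian $\kappa\sigma^{-3}U$, the function $I^{(0)}$ is constant and $dI^{(1)}/d\sigma=-\{I^{(0)},K\}$. All $I_{0j}$ and $I_{1j}$ are obtained from $R$ by applying $\hat K$ and $\hat U$.

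### E. A bound on the degrees

Put $v=\sigma^3p^2/\kappa$ and $\rho=v+W$, and regroup the family as

$$I=\sum_{l,d}p^l(\kappa\sigma^{-2})^d\,\zeta^{e_{ld}}\,C_{ld}(\chi,\phi,v),\qquad e_{ld}=4d+3(l-\nu).$$

The term $I_{ij}$ contributes to $v^i$ with $d=i+j$. Hence $C_{ld}$ is a polynomial of degree at most $d$ in $v$. Conservation reads

$$(3v\partial_v-2d)C_{ld}=\tfrac13(\rho\,\partial_\chi-e_{l,d-1}W_\chi)C_{l,d-1}-\big[2v(\partial_\phi-W_\phi\partial_v)-(l+1)W_\phi\big]C_{l+1,d-1}.\tag{13}$$

Take a nonzero $C_{ld}$ with $l+d$ maximal. Eq. (13) at $(l,d+1)$ shows that $C_{ld}/\rho^{e_{ld}}$ is independent of $\chi$. The root $v=-W$ moves with $\chi$, so its multiplicity in $C_{ld}$ is exactly $e_{ld}$. Thus $e_{ld}\le d$, which gives

$$C_{ld}=0\quad\text{for}\quad l+d>\nu.\tag{14}$$

In particular, $m\ge0$.

## III. SELECTING THE COUPLING FUNCTION

### A. The top coefficient

We first show that $m>0$ allows only two forms of $W$. Fix a generic $\phi$, put $\Omega=1/W$, and let primes denote $d/dT$ in this subsection.

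For $l>n$ the coefficients $C_{ld}$ are $O(v^2)$, because $\hat U$ does not raise the degree in $p$ and $\hat K$ raises it by at most two. Write $C_{nd}=W^{e_d}(u_d+vw_d)+O(v^2)$, with $e_d=4d-3m$. Eq. (13) gives

$$-6d\,u_d=u_{d-1}',\qquad 3(3-2d)\,w_d=w_{d-1}'+\Omega u_{d-1}'-e_{d-1}\Omega'u_{d-1},$$

where $u_0=u:=rW^{3m}$ and $w_0=0$. By (14), $u_d=w_d=0$ for $d>D=\lfloor m\rfloor$. So $u$ is a polynomial in $T$ of degree at most $m$. The condition $w_{D+1}=0$ is the linear equation

$$\sum_{j=0}^D\frac{(-\frac12)_j}{j!}\frac{d^{D-j}}{dT^{D-j}}\Big[\Omega\,u^{(j+1)}+(3m-4j)\,\Omega'u^{(j)}\Big]=0,\tag{15}$$

where $(z)_j$ is the rising factorial. It has order $D+1$ and leading coefficient $3mu$. Eq. (12) becomes

$$5\Omega'^2-\Omega\Omega''=c\,u^{-3/m},\qquad c\ne0.\tag{16}$$

We continue $\Omega$ in the complex $T$ plane by means of (15). Let $T_0$ be a zero of $u$ of multiplicity $k$, and put $\tau=T-T_0$ and $\mu=k/m\in(0,1]$. This is a regular singular point. Inserting $u=\tau^k$ and $\Omega=\tau^s$ in (15) gives the indicial polynomial

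$$\begin{aligned}\Lambda(s)&=(s+k-D)_D\sum_{j=0}^k\frac{(-\frac12)_j(-k)_j}{j!\,(1-s-k)_j}\big[k+3ms-(1+4s)j\big]\\&=3m\,(s-\tfrac12+\mu)\,(s+\tfrac12)_{k-1}\;s(s-1)\cdots(s-D+k),\end{aligned}$$

by the Chu–Vandermonde identity. Let $\tau^s\ln^b\tau$ be the leading term of $\Omega$, so that $\Lambda(s)=0$. There are three possibilities.

- If $s\ne0,-\frac14$, the left side of (16) behaves as $s(4s+1)\tau^{2s-2}\ln^{2b}\tau$. So $b=0$ and $\mu=\frac23(1-s)$. Then $-\frac12\le s<1$, which leaves $s=-\frac12$ or $s=\frac12-\mu$. Either way, $\mu=1$ and $s=-\frac12$.
- If $s=-\frac14$, then $\mu=\frac34$.
- The value $s=0$ is impossible. For $\mu=\frac12$, only integer powers of $\tau$ would occur in $\Omega$, whereas the right side of (16) behaves as $\tau^{-3/2}$. For $\mu\ne\frac12$, the roots $0,\dots,D-k$ belong to holomorphic solutions, since (15) has holomorphic coefficients and $\Lambda$ has no larger integer root. So $\Omega$ is holomorphic, apart from a possible series starting at $\tau^{1/2-\mu}$ with $\mu<\frac12$. The left side of (16) is then bounded or of exact order $\tau^{-3/2-\mu}$. Neither matches $\tau^{-3\mu}$.

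The values of $\mu$ sum to at most 1. Hence $u$ has at most one distinct zero, and (15) is an Euler equation.

If $\mu=1$, then $D=k$ and $\Omega=c_1\tau^{-1/2}+c_2$, and (16) forces $c_2=0$. If $\mu=\frac34$, then $\Omega=c_1\tau^{-1/4}+P(\tau)$ with $P$ a polynomial. The integer powers in (16) give $5P'^2=PP''$, so $P$ is constant. If $u$ has no zero, $\Omega$ is a polynomial, and (16) makes it linear.

Integrating $d\chi=\Omega^3dT$ and restoring $\phi$, we conclude that $m>0$ requires

$$W=\frac{g(\phi)}{x}\qquad\text{or}\qquad W=W_0(\phi)+g(\phi)\,x^{-1/4},\qquad x=\chi-\chi_0(\phi).\tag{17}$$

From now on, primes denote $d/d\phi$, and we write $h=\chi_0'$ and $\Gamma=g'/g$.

In both cases (17), $\chi_0$ must be constant. To see this, use the canonical variables $x,\phi,\pi,P=p+h\pi$. As $x\to0$,

$$R\simeq x^jR_0,\qquad N\simeq x^{\alpha-2}N_0,\qquad N_0\propto g\,\pi^{-3}p^2(p+6h\pi)^2,$$

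with an integer $j\ge0$ and $\alpha=-1$ or $-\frac14$. The lowest power of $x$ in (11) shows that $R_0^{2-\alpha}N_0^{\,j}$ is independent of $\pi$ at fixed $P$. If $j=0$, homogeneity gives $R_0\propto P^\nu$, contrary to $n<\nu$. If $j>0$ and $h\ne0$, the product vanishes at $\pi=P/h$, and hence identically, which is impossible. So $h=0$, and we may set $\chi_0=0$.

### B. First case: $m=0$

Here $\nu=n$ and $r=r(\phi)$, by (12). If $\nu=0$, Eq. (11) makes $R$ constant, so let $\nu\ge1$.

We claim that for $l\ge\nu-3$ the coefficient $C_{ld}$ is $\rho^d$ times a function of $\chi,\phi$. For $l+d=\nu$ this follows as in Sec. II E. Otherwise $e_{ld}<0$, and we use descending induction on $l$ and $d$.

The operator $\partial_\phi-W_\phi\partial_v$ annihilates $\rho$. Hence (13) at $(l,d+1)$ shows that $\rho^d$ divides $(\rho\,\partial_\chi-e_{ld}W_\chi)C_{ld}$. Since $e_{ld}<0$, this operator preserves the multiplicity of the root $v=-W$. So $\rho^d$ divides $C_{ld}$, which proves the claim.

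Count powers of $p$ at fixed $v$, $\kappa\sigma^{-2}$ and $\zeta$. By the claim, $I$ is a homogeneous polynomial in $p,\pi,y$, up to $O(p^{\nu-4})$. Its formal $\nu$-th root is conserved and has the form

$$Z=\sum_{d+q\le3}z_{dq}(\chi,\phi)\,p^{1-d-q}\pi^q\frac{y^d}{d!}+O(p^{-3}).$$

We have $dy/d\ln\sigma=y_1-2y_2$, and in a family $y_1$ can vary at fixed $y$. So, to this order, conservation splits into $Z_y=-\{Z,\ln K\}$ and $\{Z,\ln(K^2U)\}=0$, with brackets taken at fixed $y$. With $\ell=\ln W$, these give $\partial_\chi z_{d0}=0$ and, for $d+q\le2$,

$$z_{d+1,q}=\tfrac13\partial_\chi z_{d,q+1}-2\partial_\phi z_{dq},\tag{18}$$

$$\big(\partial_\chi+(q+1)\ell_\chi\big)z_{d,q+1}=\big(4\partial_\phi+(d+q-1)\ell_\phi\big)z_{dq}.\tag{19}$$

We refer to the six equations (19) as $[dq]$. By (18), $z_{dq}$ is a polynomial in $\chi$ of degree at most $q$. Put

$$z_{00}=f(\phi),\qquad z_{01}=\theta=c(\phi)\chi+b(\phi),\qquad z_{02}=S.$$

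Then $r=f^\nu$, $z_{10}=c/3-2f'$ and $z_{11}=S_\chi/3-2\theta_\phi$.

If $\theta_\phi=f''=0$, equation $[00]$ is exactly (5), and $Q^\nu$ matches the top term. This happens when $S=0$: equation $[01]$ gives $\theta_\phi=0$, and then $[10]$ gives $f''=0$. So assume $S\ne0$.

Suppose first that $z_{11}=0$. Then $[01]$ gives $W=g(\phi)S^{-1/6}$, so $S$ depends on $\chi$. Equation $[11]$ gives $z_{12}\propto S^{1/3}$. Hence $z_{12}=0$, that is, $\partial_\chi z_{03}=6S_\phi$.

At a simple root of $S$, the pole in $[02]$ gives $z_{03}=0$, and its finite part gives $3S_\phi=\frac{23}6S_\phi$. The root is therefore independent of $\phi$. The pole in $[00]$ makes $\theta$ vanish there, so $S_\chi=6\theta_\phi=0$ at the root, a contradiction. Thus $S$ has a double root and $W=g\,x^{-1/3}$.

If instead $z_{11}\ne0$, equation $[10]$ shows that $1/\ell_\chi$ is affine in $\chi$. So in all cases either $W=g(\phi)e^{\mu(\phi)\chi}$ or $W=g(\phi)x^\alpha$, with $x=\chi-\chi_0(\phi)$. Equation $[00]$ shows that $\alpha$ is constant.

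*The exponential form.* Equation $[10]$ makes $z_{11}$ independent of $\chi$, and $[01]$ makes $S$ affine. Hence $c'=0$, $S=2b'/\mu$ and $z_{11}=-2b'\ne0$. By $[02]$, $z_{03}$ is affine, with slope $S\mu'/(3\mu)$. The term linear in $\chi$ in $[11]$ gives $\mu'=0$. Then $z_{12}=-4b''/\mu$, and the rest of $[11]$ gives $\Gamma=0$. So $W$ is a constant multiple of $e^{\mu\chi}$.

*The power form.* Here $\ell_\chi=\alpha/x$ and $\ell_\phi=\Gamma-\alpha h/x$. Cancelling the poles in (19) gives

$$\begin{gathered}\theta=cx+fh,\qquad S=S_2x^2+S_1x,\qquad z_{03}=B_3x^3+B_2x^2+B_1x,\\ z_{11}=\lambda x,\qquad z_{12}=\lambda_2x^2+\lambda_1x,\qquad z_{21}|_{x=0}=-hz_{20}.\end{gathered}$$

By (18), the vanishing of $z_{11}$ and $z_{12}$ at $x=0$ means $S_1=6[(fh)'-ch]$ and $B_1=-6hS_1$. The constant terms of $[01]$ and $[02]$ then read

$$(6\alpha+1)S_1=(17\alpha+2)hS_1=0.$$

If $S_1\neq0$, these force $h=0$, and hence $S_1=0$. So $S_1=0$, $(fh)'=ch$ and $S_2\ne0$. Equations $[01]$, (18) and $[10]$ now give

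$$(\alpha+1)S_2=2c',\qquad\lambda=-\tfrac13(3\alpha+1)S_2,\qquad(\alpha+1)c'=4f''.$$

For $\alpha=-1$ we recover $\theta_\phi=f''=0$. Otherwise, the highest powers of $x$ in $[02]$ and $[11]$ give

$$3(\alpha+1)B_3=4S_2'+\Gamma S_2,\qquad 2(\alpha+1)(B_3-2S_2')=4\lambda'+\Gamma\lambda .$$

Eliminating $B_3$ leaves $(\alpha+1)\Gamma S_2=0$, so $g$ is constant. If $h=0$, then $W\propto\chi^\alpha$.

If $h\ne0$, the remaining terms of $[02]$ and $[11]$, together with (18), give

$$(3\alpha+2)B_2=-(\alpha+8)hS_2,\qquad(2\alpha+1)\lambda_1=-(\alpha+4)h\lambda,\qquad\lambda_1=\tfrac23B_2+4hS_2 .$$

These imply $\alpha(\alpha-3)(9\alpha+4)=0$. Moreover $z_{21}|_{x=0}=\lambda_1/3+2h\lambda$ and $z_{20}=-(3\alpha+1)\lambda/6$, so $\lambda_1=\frac12(3\alpha-11)h\lambda$. This implies $(3\alpha+1)(\alpha-3)(6\alpha+1)=0$.

Hence $\alpha=3$. Then $[00]$ gives $c=f'$, and $(fh)'=ch$ makes $h$ constant.

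We are left with $W\propto e^{\mu\chi}$, $W\propto\chi^\alpha$ with $\alpha\ne-1$, and $W\propto(\chi-h\phi)^3$. Each has point charges $Q_1,Q_2$ whose leading terms $R_1,R_2$ begin with $p$ and $\phi p$. Since $r$ is a polynomial, the top term is matched once we know that $\deg r\le n$.

If $W_\phi=0$, then $N=p^4N_1(\chi,\pi)$, and (11) reads $4N_1\partial_\phi R=-p\{R,N_1\}$. So $p^j$ divides $\partial_\phi^jR$, and $\deg r\le n$. This argument does not use $m=0$.

For the cubic model, suppose that $n'=\deg r>n$. Subtract from $R_1^{n'-n}R$ the polynomial in $R_1,R_2$ with the same top term. The remainder would be a leading term with $m>0$, so it vanishes by (17). But that polynomial contains $R_2^{n'}$ and is not divisible by $R_1$, a contradiction.

### C. Second case: $m>0$ and $W=g(\phi)/\chi$

Put $A=\chi\pi$, which is the leading term of a point charge. By (12), $m$ is an integer and the top term is $r(\phi)p^nA^m$, where $r$ now denotes a function of $\phi$ alone.

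The function $N$ is invariant under $(\chi,\pi)\to(\mu\chi,\pi/\mu)$. So (11) also holds for the invariant part $R^*(\phi,p,A)$ of $R$. Since $N=2A^{-3}(gp^4+\dots)$, its highest power of $p$ gives $r\propto g^{n/4}$. If $n=0$ or $g$ is constant, the top term is matched.

Otherwise we use (iii). Let $A,p$ denote the data at $\sigma=\infty$ of an orbit of $\kappa\sigma^{-3}U$, and put $\varepsilon=\kappa U/\sigma^2$. Along the orbit $\phi$ and $U$ are constant, $\chi\pi=A-\varepsilon/3$, and

$$K=(g/U)^{1/2}\,(A-\varepsilon/3)^{-1/2}\,(p+\Gamma\varepsilon/2)^2 .$$

Its residue at $\sigma=0$ is a nonzero constant times $N_2=g^{1/2}\Gamma\,(8p+3\Gamma A)$.

The function $I^{(1)}$ is algebraic in $\sigma$ along the orbit, so its derivative has no residue. Since the flow is canonical, this gives $\{R,N_2\}=0$, and hence $\{R^*,N_2\}=0$. The highest power of $p$ gives $r\propto(g^{1/2}\Gamma)^n$.

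Comparing the two expressions for $r$, we find that $g^{1/4}$ is affine in $\phi$. Then $Y=g^{1/4}\partial_\phi$ satisfies (5), and the top term is matched by a product of point charges.

### D. Third case: $m>0$ and $W=W_0(\phi)+g(\phi)\chi^{-1/4}$

By (12) and (i), the top term is $r(\phi)\,p^n(\chi\pi^{4/3})^k$, where $k=3m/4$ is a positive integer.

Since $R$ is polynomial in $\chi$, Eq. (11) holds separately for the two terms of $W$. The first term gives $\{R,p^2W_0''/\pi\}=0$, whose highest power of $p$ yields $W_0''=0$.

For the second term, Eq. (11) holds for each part of $R$ that is homogeneous under $(\chi,\pi)\to(\mu\chi,\pi/\mu)$. With $A=\chi\pi$ and $q=p/A$, the part containing the top term is $\pi^{k/3}A^{k+n}\varrho(\phi,q)$, where $\varrho=rq^n+r_1q^{n-1}+\dots$ is a polynomial in $\phi$ and $q$. Also

$$N\propto\pi^{-3/4}A^{7/4}\mathcal N,\qquad\mathcal N=g\,q^2\Big(q^2+\tfrac{48}5\Gamma q+\tfrac{576}5\,\frac{g''}g\Big).$$

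Eq. (11) becomes

$$\Big(\frac{\varrho_\phi}\varrho+\frac k3q\Big)\frac{\mathcal N_q}{\mathcal N}-\Big(\frac{\mathcal N_\phi}{\mathcal N}-\frac34q\Big)\frac{\varrho_q}\varrho=\frac34n+\frac43k .\tag{20}$$

The order $1/q$ gives

$$\big(n+\tfrac{16}5k\big)\Gamma\,r=4r'-\tfrac34r_1,\tag{21}$$

so $\Gamma$ is a rational function.

*The function $g$ is constant.* Otherwise $\Gamma\,d\phi$ has a pole on the Riemann sphere, which we may place at $\phi=0$ or $\infty$. Let $\epsilon$ be the limit of $(1/\Gamma)'$ there. It is also the limit of $1/(\phi\Gamma)$, and it is nonzero exactly when the pole is simple. Put $q=\Gamma z$. Near the pole,

$$\varrho\simeq\phi^b\bar\varrho(z),\qquad\mathcal N\simeq g\Gamma^4\,z^2\big[z^2+\tfrac{48}5z+\tfrac{576}5(1-\epsilon)\big],$$

with $b$ an integer and $\bar\varrho$ a nonzero polynomial. The roots of the second polynomial are $0$ and $z_\pm=\frac{24}5(-1\pm\sqrt{5\epsilon-4})$.

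Let such a root $z$ have multiplicity $\mu_z$, and multiplicity $n_z\ge0$ in $\bar\varrho$. The residue at $z$ of the limit of (20) gives

$$\mu_z\big(b\epsilon+\tfrac k3z\big)=n_z\big(1-4\epsilon-\tfrac34z\big).\tag{22}$$

If $\epsilon\ne0$, the coefficient of $q^{n_0}$ in $\varrho$ behaves as $\phi^{b+n_0}$, so $b+n_0\ge0$. We now reach a contradiction in each case.

- Let $\epsilon=1$. The root $0$ gives $b=-n_0$. At $z=-\frac{48}5$, the left side of (22) is then negative and the right side is not.
- Let $\epsilon\ne1$ and $n_0>0$. The root $0$ gives $1/\epsilon=4+2b/n_0\ge2$. Then $z_\pm$ are not real, whereas (22) makes them real.
- Let $\epsilon\ne1$ and $n_0=0$. Then $b\epsilon=0$, and (22) gives $z_\pm=(1-4\epsilon)\vartheta_\pm$ with $0\le\vartheta_\pm<\frac43$. Since $z_++z_-=-\frac{48}5$, the number $\epsilon$ is real and greater than 1. But then $z_+z_-<0$, contrary to $\vartheta_+\vartheta_-\ge0$.

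Hence $\Gamma=0$ and $r_1=\frac{16}3r'$.

*The function $W_0$ is constant.* If $W_0=0$, then $\deg r\le n$ by the argument of Sec. III B. The top term is matched by $J^k$ times a polynomial in the point charges.

Let $W_0\neq0$, and put $\varsigma=W_0\chi^{1/4}+g$. Then

$$T=\frac{\varsigma^4}{W_0},\qquad\chi\pi^{4/3}=\varsigma^4p_T^{4/3},\qquad T_\phi=\frac{W_0'}{W_0^2}\,(3\varsigma^4-4g\varsigma^3).$$

No other homogeneous part of $R$ contains $p^{n-1}$, since by (12) its top coefficient would be proportional to $\chi^{k+3/4}$. The coefficient of $\tilde p^{\,n-1}$ in $R$ is therefore

$$\varsigma^{4k}p_T^{4k/3+1}\Big[\frac{16r'}{3W_0}\,(\varsigma^4-g\varsigma^3)+nr\,T_\phi\Big].$$

By (i) it is polynomial in $T$, so the $\varsigma^3$ terms in the bracket cancel. This gives $r\propto W_0^{-3n/4}$. If $W_0$ is constant, so is $r$, and $p^nJ^k$ matches the top term.

If $W_0'\ne0$, the polynomial $r$ can have this form only for $n=0$. Up to a constant factor, $R=(\chi\pi^{4/3})^k$ and $I^{(0)}=J_0^k$, where $J_0=\chi\pi^{4/3}-\frac16\kappa W_0\sigma^{-2}$. Along the orbits of $\kappa\sigma^{-3}U$,

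$$\{J_0,K\}=-\tfrac13p^2-\tfrac13\kappa W_0'\sigma^{-2}\zeta p=\tfrac16\frac{d(\sigma p^2)}{d\sigma}-\tfrac12p^2 .$$

On these orbits $\phi,p_T,\tilde p$ are constant and $T$ is affine in $\sigma^{-2}$, so $I^{(1)}$ is algebraic in $\sigma$. By (iii), $\int p^2d\sigma$ is algebraic too. Now $p=\tilde p+p_TT_\phi$ with $\tilde p$ arbitrary. Hence $\int T_\phi\,d\sigma$ is algebraic, and so is $\int(c_1+c_2\sigma^{-2})^{3/4}d\sigma$ with $c_1c_2\ne0$.

By Chebyshev's theorem [16], an integral $\int\sigma^{i}(c_1+c_2\sigma^{j})^{l}d\sigma$ with rational exponents and $c_1c_2\neq0$ is elementary only if one of $l$, $(i+1)/j$ and $l+(i+1)/j$ is an integer. Here these numbers are $\frac34$, $-\frac12$ and $\frac14$. This contradiction excludes $W_0'\ne0$.

Every top term has now been matched, and the Theorem is proved. ∎

## IV. THE INTEGRABLE MODELS

Liouville integrability of (4) requires two independent charges in involution. A single basic charge cannot supply them. If the only basic charges are two noncommuting point charges, the bracket of two polynomials in them is their Jacobian times $\{Q_1,Q_2\}\ne0$, so independent polynomials never commute.

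Consequently, *outside the exceptional values of $\omega_0$, the system is Liouville integrable by polynomial charges exactly when*

$$F+V=f_0\mathcal G^{1/5}+V_0,\qquad f_0\sqrt{\mathcal G},\qquad\text{or}\qquad f_0\phi^2\sqrt{\mathcal G}.$$

These three models are integrable for all values of their constants.

### A. The fifth-root model

The commuting charges are $p$ and $J$. Write $\dot\phi=c_0/a^3$. Eq. (7) gives

$$24F_{\mathcal G}\,\dot a^4=\Theta(a):=J-\frac{\omega_0c_0^2}{2a^2}-\frac{V_0}4a^4 .$$

With $a$ as independent variable, $\mathcal G=-24a^{-3}\dot a^5\,d^2t/da^2$, and $\dot a$ cancels from this relation. The general solution is therefore given by the quadratures

$$\frac{d^2t}{da^2}=\mp\frac{a^3}{24}\left(\frac{24f_0}{5\,\Theta(a)}\right)^{5/4},\qquad\frac{d\phi}{da}=\frac{c_0}{a^3}\frac{dt}{da},\tag{23}$$

where the upper sign applies for $\dot a\,\mathcal G>0$.

The model remains solvable in the presence of any perfect fluid of density $\rho_m(a)$. Adding $\rho_m$ to the right side of the energy condition only adds $\int a^3\rho_m\,da$ to $\Theta$.

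### B. The square-root models

Here $W=-6f_0^2/\chi$ or $W=-6f_0^2\phi^4/\chi$. Both models have the charge $Q_1=\chi\pi+y/3$. The second charge is $Q_2=p$ or $Q_2=\phi p-2y$, respectively. Put $\Pi=Q_2$ in the first model and $\Pi=Q_2+2y$ in the second.

The identity $y_1^2y_2\pi=\kappa p^4W$ confines the motion to the algebraic curve

$$y_1^2\,(y-y_1)\Big(Q_1-\frac y3\Big)=-\frac{f_0^2}{64\,\omega_0^2}\,\Pi^4 .\tag{24}$$

For $p\ne0$, Hamilton's equations reduce to successive quadratures on this curve:

$$d\ln a=\frac{dy}{4y-6y_1},\qquad d\psi=-\frac{4y_1}{\Pi}\,d\ln a,\qquad dt=\frac{y_1}{\sigma p^2}\,da.\tag{25}$$

In the first model $\psi=\phi$ and $p=\Pi$. In the second, $\psi=\ln|\phi|$ and $p=\Pi/\phi$.

Solutions with constant $y$ have $y_1=2y/3$ and follow from the last two equations. Solutions with $p\equiv0$ occur only in the first model, where they satisfy $\dot a^2=c_1+c_2a^4$.

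After $\phi$ is normalized, the four models solved in [10] become $f_0\phi^2\mathcal G^k$, with or without a term $V_0\phi^2$. For $k=\frac12$ and $V_0=0$, the de Sitter solution found there requires $f_0^2=27\omega_0^2/128$. It is one of the solutions with constant $y$, while (24) and (25) hold for all couplings.

For the other values of $k\ne0,1$ and $V_0$, the known point charge generates every polynomial charge. This holds for all $\omega_0$ when $V_0=0$, and for all but countably many otherwise.

## V. CONCLUSION

For generic kinetic coupling, we have determined all polynomial Noether charges of flat $F(\mathcal G,\phi)$ cosmology, with no restriction on their degree and no ansatz for the free functions. Point symmetries select five functional families, and only the models (6) have two of them. Going to higher order adds exactly one charge, which belongs to $f_0\mathcal G^{1/5}+V_0$. That model and the two square-root models are the only ones integrable by polynomial charges, and we have reduced each to quadratures.

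The classification does not cover couplings linear in $\mathcal G$, or charges outside the class defined in Sec. II A. When no scaling removes the exceptional set, we have not decided whether isolated values of $\omega_0$ carry further charges. The stability of the selected models under inhomogeneous perturbations is a separate question.
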